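# A short proof of the Bartholdi–de la Harpe theorem on zeta functions of iterated wreath products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartholdi and de la Harpe proved that the representation zeta function of an infinitely iterated wreath product of a finite perfect transitive group has a finite positive abscissa of convergence, satisfies a polynomial functional equation, and has a root singularity at its abscissa. Most of their proof consists of estimates for individual coefficients. We replace all of these by two elementary inequalities for the values of the series. In a separate section we show that the singularity is always exactly a square root.

## 1. Introduction

For a finite or profinite group $G$, let $\operatorname{Irr}(G)$ be the set of characters of its continuous irreducible complex representations. Let $r_n(G)$ be the number of those of degree $n$. The group is *rigid* if every $r_n(G)$ is finite. Put
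$$\zeta_G(s)=\sum_{\chi\in\operatorname{Irr}(G)}\chi(1)^{-s}.$$
For real $s$ this sum makes sense in $[1,\infty]$, whether or not $G$ is rigid.

Let $Q$ be a finite group of order $q$ acting transitively, not necessarily faithfully, on a set $X$ of size $d\ge2$. Define
$$W_0=1,\qquad W_{k+1}=W_k^X\rtimes Q,\qquad W=\varprojlim W_k,$$
where the epimorphisms $W_{k+1}\to W_k$ are induced recursively by $W_1\to 1$. Write $\zeta_k=\zeta_{W_k}$ and $\zeta=\zeta_W$.

The following statement comprises Theorems 2 and 3 of [BH] and the continuation statement that accompanies them. We use the numbering of the arXiv version.

**Theorem (Bartholdi–de la Harpe).** *The group $W$ is rigid if and only if $Q$ is perfect. In that case the following hold.*

**(a)** *The abscissa of convergence $\sigma_0$ of $\zeta$ satisfies $0<\sigma_0<\infty$, and $\zeta(\sigma_0)<\infty$.*

**(b)** *Let $p_1,\dots,p_\ell$ be the primes dividing $q$. There is a nonzero polynomial $\Psi$ over $\mathbb Q$ such that*
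$$\Psi\big(\zeta(s),\zeta(2s),\dots,\zeta(ds),p_1^{-s},\dots,p_\ell^{-s}\big)=0 .$$

**(c)** *The function $\zeta$ is singular at $\sigma_0$, where it has a convergent expansion*
$$\zeta(s)=\sum_{n\ge0}a_n(s-\sigma_0)^{n/e}\qquad\text{with }2\le e\le d .$$

**(d)** *The function $\zeta$ extends to $\operatorname{Re}s>0$ as a multivalued analytic function with only root singularities.*

A *root singularity* is one at which the function has a convergent Puiseux expansion with at most finitely many negative exponents. We show that negative exponents do not occur when the action is faithful. They can occur for non-faithful actions, as the final remark shows.

### Previous proofs and what is new

The simplest proof I know of is the original one in [BH]. Bartholdi [Ba] later extended the theorem to self-similar branched groups. That paper builds on [BH] and adds projective representations, character triples and systems of functional equations.

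The new ingredient here is to estimate the values $\zeta_k(s)$ and $\zeta(s)$ at real points, instead of the coefficients $r_n$.

| Assertion | Proof in [BH] | Proof here |
|---|---|---|
| Rigidity and $\sigma_0<\infty$ | Items 10–15: stabilisation of coefficients, a convolution estimate, and an induction with a majorant built from the prime factorisation of $n$ | Step 2: one numerical recursion stays below $1/2$ |
| $\sigma_0>0$ | Proposition 16: a five-step construction of many representations of equal degree | Step 3: $\zeta(s)\ge q^{-1-s}\zeta(s)^d$ |

Steps 1 and 4 are a streamlined derivation of the wreath product formula of [BH]. Step 5 follows their argument. Step 6 puts their continuation argument in algebraic form.

The principle behind Step 3 is that a nonlinear inequality forces a series to converge at its singularity. It comes from the enumeration of trees [Po, Ot, BBY].

Section 3 is not needed for the theorem. It proves that always $e=2$ and $a_1<0$. In [BH] this was observed numerically in examples, and the theorems of [BH] and [Ba] give only the upper bound $e\le d$.

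### Tools

We use no result of [BH] or [Ba]. Besides basic character theory, we use three textbook facts.

**(C) Clifford–Gallagher** [Is, 6.2, 6.11, 6.17]. Let $N$ be a normal subgroup of a finite group $G$. Suppose that every $\rho\in\operatorname{Irr}(N)$ extends to its stabiliser $G_\rho$. Then $\operatorname{Irr}(G)$ is in bijection with the pairs $(\rho,\theta)$, where $\rho$ runs over representatives of the $G$-orbits and $\theta\in\operatorname{Irr}(G_\rho/N)$. The character attached to $(\rho,\theta)$ has degree $[G:G_\rho]\,\rho(1)\,\theta(1)$.

**(L) Landau** [HR, Theorem 10]. A Dirichlet series with nonnegative coefficients and finite abscissa of convergence is singular at that abscissa.

**(P) Puiseux** [Fo, §8]. Let $U\subseteq\mathbb C$ be a domain. Let $f$ be a holomorphic germ at a point of $U$ that is a root of a polynomial of degree $m\ge1$ with coefficients holomorphic on $U$. Then $f$ continues analytically along all paths in $U$ that avoid a certain closed discrete set. At each $s_0\in U$, each branch has a convergent expansion $\sum_{n\ge n_0}a_n(s-s_0)^{n/e}$ with $1\le e\le m$. If the leading coefficient of the polynomial is nonzero at $s_0$, one can take $n_0=0$.

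## 2. Proof of the theorem

### Step 1. The recursion

The irreducible characters of $W_k^X$ are the tuples $\rho=(\rho_x)\in\operatorname{Irr}(W_k)^X$, with $\rho(1)=\prod_x\rho_x(1)$. Let $Q_\rho\le Q$ be the stabiliser of the tuple $\rho$. By transitivity, $Q_\rho=Q$ exactly when $\rho$ is constant.

The representation $\bigotimes_x\rho_x$ extends to $W_k^X\rtimes Q_\rho$ by letting $Q_\rho$ permute the tensor factors, so (C) applies. The orbit of $\rho$ has $[Q:Q_\rho]$ elements. Therefore
$$\zeta_{k+1}(s)=\sum_{\rho\in\operatorname{Irr}(W_k)^X}w_s(Q_\rho)\,\rho(1)^{-s},\qquad\text{where } w_s(S)=[Q:S]^{-1-s}\zeta_S(s).\tag{1}$$

A continuous homomorphism $W\to GL_n(\mathbb C)$ factors through some $W_k$, since a small neighbourhood of $1$ in $GL_n(\mathbb C)$ contains no nontrivial subgroup. So $\operatorname{Irr}(W)$ is the increasing union of the sets $\operatorname{Irr}(W_k)$. For real $s$, monotone convergence gives $\zeta_k(s)\to\zeta(s)$ and
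$$\zeta(s)=\sum_{\rho\in\operatorname{Irr}(W)^X}w_s(Q_\rho)\,\rho(1)^{-s}.\tag{2}$$

Letting $s\to+\infty$ in (1) gives $r_1(W_{k+1})=r_1(Q)\,r_1(W_k)$. If $Q$ is not perfect, it follows that $r_1(W)=\infty$, so $W$ is not rigid. **From now on $Q$ is perfect.**

### Step 2. Rigidity and $\sigma_0<\infty$

Let $s\ge0$. A proper subgroup $S$ of $Q$ has index at least $2$, and a nontrivial irreducible character of $Q$ has degree at least $2$. Hence
$$w_s(S)\le q2^{-s}\quad(S\ne Q),\qquad w_s(Q)\le1+q2^{-s}.$$
The sum of $\rho(1)^{-s}$ over the constant tuples is $\zeta_k(ds)$, and over all tuples it is $\zeta_k(s)^d$. So (1) gives
$$\zeta_{k+1}(s)\le\zeta_k(ds)+q2^{-s}\zeta_k(s)^d .$$

Fix $s=d+2+\log_2q$, and put $u_k=\zeta_k(s)-1=\sum_{\chi\ne1}\chi(1)^{-s}$. Then $\zeta_k(ds)-1=\sum_{\chi\neq1}\chi(1)^{-ds}\le u_k^d$, and so
$$u_{k+1}\le u_k^d+\frac14\Big(\frac{1+u_k}{2}\Big)^d .$$
We have $u_0=0$, and $u_k\le\frac12$ implies $u_{k+1}\le\frac14+\frac14$. Hence $\zeta(s)\le\frac32$. Thus $W$ is rigid and $\sigma_0\le d+2+\log_2q$.

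### Step 3. Convergence at $\sigma_0$, and $\sigma_0>0$

Since $|W_k|\to\infty$, the set $\operatorname{Irr}(W)$ is infinite. So $\zeta(0)=\infty$ and $\sigma_0\ge0$.

Let $s>\sigma_0$. Every $w_s(S)$ is at least $q^{-1-s}$, so (2) gives $\zeta(s)\ge q^{-1-s}\zeta(s)^d$. As $\zeta(s)$ is finite, this means
$$\zeta(s)^{d-1}\le q^{1+s}.$$
Letting $s$ decrease to $\sigma_0$, we obtain $\zeta(\sigma_0)<\infty$ by monotone convergence. Since $\zeta(0)=\infty$, we have $\sigma_0\ne0$. This proves (a).

### Step 4. The functional equation

For a partition $P$ of $X$, let $Q_P$ be the subgroup of $Q$ that preserves each block. Write $R\le P$ if the partition $R$ refines $P$. Define functions $c_R(s)$ recursively by
$$w_s(Q_P)=\sum_{R\le P}c_R(s).\tag{3}$$
Indices and irreducible character degrees of subgroups of $Q$ divide $q$. So each $w_s(Q_P)$, and hence each $c_R(s)$, lies in $\mathbb Q[p_1^{-s},\dots,p_\ell^{-s}]$.

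If $P$ is the partition of $X$ into the fibres of a tuple $\rho$, then $Q_\rho=Q_P$. Moreover, $R\le P$ means that $\rho$ is constant on each block of $R$. Substituting (3) into (2) therefore gives
$$\zeta(s)=\sum_Rc_R(s)\prod_{B\in R}\zeta(|B|s).\tag{4}$$
This holds for real $s>\sigma_0$, and hence for $\operatorname{Re}s>\sigma_0$.

Let $F(s,y)$ be the right side of (4), with $y$ in place of each factor $\zeta(s)$ that comes from a one-point block. Only the partition into points contributes to $y^d$. So $F(s,y)-y$ has degree $d$ in $y$, with leading coefficient $w_s(K)$, where $K$ is the kernel of the action. In particular, (4) is a nontrivial polynomial relation. This proves (b).

### Step 5. The singularity

The function $\zeta(s)$ is a root of $F(s,y)-y$. The coefficients of this polynomial in $y$ are holomorphic for $\operatorname{Re}s>\sigma_0/2$. By Step 3, this half-plane contains $\sigma_0$. The leading coefficient $w_s(K)$ is positive at $\sigma_0$.

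Thus (P) gives the expansion in (c), with $e\le d$. By (L), the point $\sigma_0$ is singular, so $e\ne1$. This proves (c).

### Step 6. Continuation

For $0<\alpha\le\sigma_0$, let $\mathcal O_\alpha$ be the ring of holomorphic functions on $\operatorname{Re}s>\alpha$. By restriction, it is a subring of the integral domain $\mathcal O_{\sigma_0}$, which contains $\zeta$.

Suppose that $\zeta$ is algebraic over $\mathcal O_\alpha$, as it is for $\alpha=\sigma_0$. Substituting $js$ for $s$ shows that $\zeta(js)$ is algebraic over $\mathcal O_{\alpha/2}$ for each $j\ge2$. By Step 4, $\zeta$ is algebraic over $\mathcal O_{\alpha/2}[\zeta(2s),\dots,\zeta(ds)]$. Hence it is algebraic over $\mathcal O_{\alpha/2}$.

By induction, $\zeta$ is algebraic over every $\mathcal O_\alpha$. Applying (P) in each half-plane $\operatorname{Re}s>\alpha$ proves (d).

If the action is faithful, the leading coefficient $w_s(K)=q^{-1-s}$ is a unit in every $\mathcal O_\alpha$. The same argument then works with "integral" in place of "algebraic", so no negative exponents occur. ∎

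## 3. A complement: the singularity is always a square root

In tree enumeration, a square-root singularity comes from the positivity of a second derivative [BBY]. Our polynomial $F$ can have negative coefficients, but they become positive when $F$ is expanded around $y=\zeta(s)$.

**Proposition.** *In (c) one can always take $e=2$, and then $a_1<0$.*

*Proof.* For $A\subseteq X$ and $\tau\in\operatorname{Irr}(W)^{X\setminus A}$, let $P(A,\tau)$ be the partition of $X$ into the points of $A$ and the fibres of $\tau$. Put $\tau(1)=\prod_{x\notin A}\tau_x(1)$. We claim that for real $s\ge\sigma_0$,
$$F(s,\zeta(s)+t)=\sum_{A\subseteq X}t^{|A|}\sum_{\tau\in\operatorname{Irr}(W)^{X\setminus A}}w_s(Q_{P(A,\tau)})\,\tau(1)^{-s}.\tag{5}$$

All sums converge by (a). Substitute (3) on the right. The condition $R\le P(A,\tau)$ says that each point of $A$ is a block of $R$ and that $\tau$ is constant on the other blocks. If $R$ has $m$ one-point blocks, the coefficient of $c_R(s)$ is therefore
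$$(\zeta(s)+t)^m\prod_{B\in R,\ |B|\ge2}\zeta(|B|s).$$
This proves (5).

**The exponent.** The coefficient of $t^2$ in (5) is positive. So $a_0=\zeta(\sigma_0)$ is a root of $F(\sigma_0,y)-y$ of multiplicity at most $2$.

Choose $e$ minimal in (c). The $e$ determinations of the Puiseux series are distinct roots of $F(s,y)-y$, and all of them tend to $a_0$ as $s\to\sigma_0$. So $e$ is at most the multiplicity of $a_0$. Hence $e=2$ and the root is double. In particular,
$$\partial_yF(\sigma_0,a_0)=1.\tag{6}$$

**Monotonicity of the weights.** We next show that $w_s(S)\le w_s(T)$ for $S\le T\le Q$ and $s\ge0$. This is a standard estimate (compare [LM, Lemma 2.2]).

Let $i=[T:S]$. Every $\theta\in\operatorname{Irr}(S)$ occurs in the restriction of some $\chi\in\operatorname{Irr}(T)$. Whenever it does, Frobenius reciprocity gives $\theta(1)\ge\chi(1)/i$. So each $\chi|_S$ has at most $i$ constituents. Thus $\zeta_S(s)\le i^{1+s}\zeta_T(s)$, which is the claim.

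**The coefficient $a_1$.** Suppose that $a_1=0$. Then $\zeta'(s)$ stays bounded as $s$ decreases to $\sigma_0$. So
$$M=\sum_{\chi\in\operatorname{Irr}(W)}\chi(1)^{-\sigma_0}\log\chi(1)$$
is finite. Differentiate (2) termwise and let $s$ decrease to $\sigma_0$. Each $w_s(S)$ has strictly negative derivative, so
$$M>\sum_{x\in X}\ \sum_{\rho\in\operatorname{Irr}(W)^X}w_{\sigma_0}(Q_\rho)\,\rho(1)^{-\sigma_0}\log\rho_x(1).$$
If $\tau$ is the restriction of $\rho$ to $X\setminus\{x\}$, then $Q_\rho\ge Q_{P(\{x\},\tau)}$. By monotonicity, the right side is at least $M$ times the coefficient of $t$ in (5) at $s=\sigma_0$. That coefficient is $1$ by (6), so $M>M$, a contradiction.

Hence $a_1\neq0$. Since $\zeta$ is decreasing on $(\sigma_0,\infty)$, we have $a_1<0$. ∎

**Remark (non-faithful actions).** Negative exponents cannot be excluded from (d) in general. Let $Q=A_5\times A_5$ act on five points through its second factor, so that $K=A_5$. Then $F=\zeta_K(s)F_0$, where $F_0$ is a polynomial in $y,\zeta(2s),\dots,\zeta(5s)$ with entire coefficients, and
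$$\zeta_K(s)=1+2\cdot3^{-s}+4^{-s}+5^{-s}.$$
By Kronecker's theorem, suitable vertical translates of $\zeta_K$ converge locally uniformly to $1-2\cdot3^{-s}-4^{-s}-5^{-s}$, which has a positive real zero. By Hurwitz's theorem, $\zeta_K$ has a zero $s_1$ with $\operatorname{Re}s_1>0$.

Let $y_1,y_2$ be the two branches of $\zeta$ that meet at $\sigma_0$. Subtracting their equations gives
$$1=\zeta_K(s)\,\frac{F_0(s,y_1)-F_0(s,y_2)}{y_1-y_2}.$$
The quotient is a polynomial in $y_1,y_2,\zeta(2s),\dots,\zeta(5s)$ with entire coefficients. Continuing this identity towards $s_1$ shows that some branch of $\zeta$ is unbounded near one of $s_1,2s_1,\dots,5s_1$.
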